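\documentclass[a4paper,reqno,12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{innercustomthm}{Theorem}
\newenvironment{customthm}[1]{\renewcommand\theinnercustomthm{#1}\innercustomthm}{\endinnercustomthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\LL}{\mathbb L}
\newcommand{\la}{\lambda}
\newcommand{\La}{\Lambda}
\newcommand{\DLa}{\mathcal D\Lambda}
\newcommand{\bS}{\mathbf S}
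\newcommand{\bQ}{\mathbf Q}
\newcommand{\sgn}{\operatorname{sgn}}

\begin{document}

\title[Negative coefficients of $Q$-Kostka polynomials]{Double Hall-Littlewood functions and negative coefficients of $Q$-Kostka polynomials}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 05E05, 05E10, 05A16}
\keywords{$Q$-Kostka polynomials, Schur $Q$-functions, raising and lowering operators, double Hall-Littlewood functions}

\begin{abstract}
Tudose and Zabrocki conjectured in 2002 that the $Q$-Kostka polynomials $L_{\la\mu}(q)$, their analogues of the Kostka-Foulkes polynomials for Schur $Q$-functions, have non-negative coefficients. We disprove this conjecture. We give an explicit counterexample, and we show that for almost every strict partition $\mu$ some $L_{\la\mu}(q)$ has a negative coefficient. The proof uses a transfer formula for partitions with many rows, which can be stated in terms of the double Hall-Littlewood functions of Chen, Lu and Ruan, extended to an arbitrary raising operator kernel. The same formula shows that the Kostka-Foulkes kernel is, up to rescaling, the only kernel for which Schur positivity holds.
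\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{Kostka-Foulkes polynomials and raising operators}

The Kostka-Foulkes polynomials $K_{\kappa\nu}(q)$ are $q$-analogues of the numbers of semistandard tableaux. In terms of Young's raising operators $R_{ij}$, they are defined by the Schur expansion of the modified Hall-Littlewood (HL) functions,
\[
\prod_{i<j}\frac1{1-qR_{ij}}\,s_\nu=\sum_\kappa K_{\kappa\nu}(q)\,s_\kappa ;
\]
see \cite[III]{Mac95}. Straightening the left-hand side produces many signs. Nevertheless the coefficients of $K_{\kappa\nu}(q)$ are non-negative: Lascoux and Sch\"utzenberger \cite{LS78} proved that they count tableaux by charge.

\subsection{$Q$-Kostka polynomials}

In the projective representation theory of symmetric groups, Schur functions are replaced by the Schur $Q$-functions $Q_\mu$, indexed by strict partitions. Tudose and Zabrocki \cite{TZ03} introduced the $Q$-HL functions $G_\mu$ and the $Q$-Kostka polynomials $L_{\la\mu}(q)$ by
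\begin{align}\label{eq:G}
G_\mu=\prod_{i<j}\frac{1+qR_{ij}}{1-qR_{ij}}\,Q_\mu=\sum_{\la\text{ strict}}L_{\la\mu}(q)\,Q_\la .
\end{align}
The integer $L_{\la\mu}(1)$ counts the marked shifted tableaux of shape $\la$ and content $\mu$ with unmarked diagonal. They found many parallels between $L_{\la\mu}(q)$ and $K_{\kappa\nu}(q)$, and proposed the following.

\begin{conjecture}[\cite{TZ03}]\label{conj:TZ}
For all strict partitions $\la,\mu$, the coefficients of $L_{\la\mu}(q)$ are non-negative.
\end{conjecture}

They proved some special cases, tabulated the polynomials for $|\mu|\le9$, and suggested that marked shifted tableaux carry an analogue of charge. Jiang, Jing and Liu \cite{JJL23} later derived iterative formulas for $L_{\la\mu}(q)$ by vertex operators. To our knowledge the conjecture has remained open. The spin Kostka polynomials of Wan and Wang \cite{WW13}, which are known to be positive, form a different family; see \cite[Remark 6.12]{WW12}.

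\subsection{The goal}

We shall show that Conjecture \ref{conj:TZ} is false, and that it fails for almost all $\mu$. In particular, no statistic on marked shifted tableaux has the polynomials $L_{\la\mu}(q)$ as its generating functions. We also determine all power series $\phi$ for which the operators $\prod_{i<j}\phi(qR_{ij})$ send Schur functions to Schur positive functions.

\subsection{Double Hall-Littlewood functions}

For partitions $\alpha,\beta$ and $n\ge\ell(\alpha)+\ell(\beta)$, put
\[
[\alpha,\beta]_n=(\alpha_1,\alpha_2,\dots,0,\dots,0,\dots,-\beta_2,-\beta_1)\in\Z^n .
\]
We take for $\mu$ a run of $n$ consecutive integers, set $\la=\mu+[\alpha,\beta]_n$, and let $n$ grow. The fixed datum is then the bipartition $(\alpha,\beta)$.

Chen, Lu and Ruan \cite{CLR26} recently attached a double HL function to each bipartition, in order to describe the natural basis of the derived Hall algebra of the Jordan quiver. Their idea is to couple the two partitions by lowering operators, using the same series as for the raising operators. This construction makes sense for any series, including the one coming from \eqref{eq:G}. We find that the coupling is the change of basis which block diagonalizes the passage from $n$ to $n+1$ rows. The blocks are given by an operator $T$ on symmetric functions. For the classical kernel, $T$ is the zero mode of the Garsia-Jing vertex operator \cite{J91,Ga92}, and the limit $n\to\infty$ recovers Stanley's formula for stable generalized exponents \cite{St84}.

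For the kernel in \eqref{eq:G}, the leading eigenvalue of $T$ in degree $k$ is $1+k(2q-1)+O((2q-1)^3)$ near $q=1/2$. If $k\ge2$, its modulus increases as $q$ leaves the real axis along the circle $|q|=1/2$. This is incompatible with the bound $|f(q)|\le f(|q|)$, which holds for every polynomial $f$ with non-negative coefficients.

\subsection{Main results}

The first result is a closed formula for one family of $Q$-Kostka polynomials. It yields a counterexample that can be checked by hand.

\begin{customthm}{A}[Theorem \ref{thm:gf}, Corollary \ref{cor:example}]\label{ThmA}
For $n\ge2$, let $\mu^{(n)}=(n+1,n,\dots,2)$ and $\la^{(n)}=\mu^{(n)}+(2,0,\dots,0,-2)$. Then
\[
\sum_{n\ge2}L_{\la^{(n)}\mu^{(n)}}(q)\,z^n=\frac{2q^2z^2}{(1-z)(1-2qz)\big(1-2q(1+q)z+2q^2z^2\big)} .
\]
For $\la=(36,33,32,\dots,3)$ and $\mu=(34,33,\dots,2)$, the coefficient of $q^{47}$ in $L_{\la\mu}(q)$ is $-2^{28}\cdot460665$.
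\end{customthm}

These partitions have size $594$; we do not claim that they form the smallest counterexample. The same phenomenon occurs for every pair $\alpha,\beta\vdash k$ with $k\ge2$, but never in low degree.

\begin{customthm}{B}[Corollaries \ref{cor:low} and \ref{cor:Qneg}]\label{ThmB}
Fix partitions $\alpha,\beta$ of $k\ge2$. Let $\mu=(m+n-1,\dots,m+1,m)$ with $m\ge\beta_1$, and let $\la=\mu+[\alpha,\beta]_n$.
\begin{enumerate}
\item The coefficient of $q^d$ in $L_{\la\mu}(q)$ is non-negative for $d\le n-k$.
\item There is $\eta>0$, depending only on $\alpha$ and $\beta$, such that $L_{\la\mu}(q)$ has at least $\eta n$ negative coefficients for all large $n$.
\end{enumerate}
\end{customthm}

Here $L_{\la\mu}(q)$ has degree less than $kn$, so a positive proportion of its coefficients are negative. We call a function \emph{$Q$-positive} (respectively, \emph{Schur positive}) if its coefficients in the basis $\{Q_\la\}$ (respectively, $\{s_\kappa\}$) lie in $\R_{\ge0}[q]$.

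\begin{customthm}{C}[Theorem \ref{thm:almost}]\label{ThmC}
There is $n_0$ such that $G_\mu$ is not $Q$-positive whenever the parts of $\mu$ include $n_0$ consecutive integers. The proportion of strict partitions $\mu$ of $N$ for which $G_\mu$ is $Q$-positive is $O(e^{-c\sqrt N})$ for some $c>0$.
\end{customthm}

Finally, positivity characterizes the Kostka-Foulkes polynomials.

\begin{customthm}{D}[Theorem \ref{thm:rigid}]\label{ThmD}
Let $\phi\in1+u\R[[u]]$. Then $\prod_{i<j}\phi(qR_{ij})s_\nu$ is Schur positive for all partitions $\nu$ if and only if $\phi(u)=1/(1-au)$ for some $a\ge0$. For every other $\phi$, there is also a strict partition $\mu$ such that $\prod_{i<j}\phi(qR_{ij})Q_\mu$ is not $Q$-positive.
\end{customthm}

The kernel $(1-u)^{-r}$ computes the Euler characteristic of the symmetric algebra on $r$ copies of the tangent bundle of the flag variety. Vilonen and Xue \cite{VX15} showed that such bundles can have higher cohomology. For these kernels, Theorem \ref{ThmD} is a numerical counterpart of their result.

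\subsection{Organization}

Section \ref{sec:double} defines double HL functions for an arbitrary kernel and proves the transfer formula. Section \ref{sec:Q} applies it to $Q$-Kostka polynomials and contains the explicit counterexample. Section \ref{sec:sign} analyzes the spectrum of $T$ and completes the proofs of Theorems \ref{ThmB}, \ref{ThmC} and \ref{ThmD}.

\section{Double Hall-Littlewood functions for an arbitrary kernel}\label{sec:double}

In this section, we attach double HL functions to a power series $\phi$ and compute the corresponding analogues of Kostka-Foulkes polynomials.

We follow the notation of \cite{Mac95}. We write $\langle\,,\rangle$ for the Hall scalar product and $f^\perp$ for the adjoint of multiplication by $f$, so that $p_r^\perp=r\,\partial/\partial p_r$. The coefficient of $x^\gamma$ in $f$ is denoted by $[x^\gamma]f$.

\subsection{Kernels}

A \emph{kernel} is a formal power series with real coefficients
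\[
\phi(u)=1+\sum_{r\ge1}a_ru^r=\exp\Big(\sum_{r\ge1}\frac{b_r}{r}u^r\Big).
\]
Given $\phi$, we set
\begin{align}\label{eq:F}
c_r=1-b_rq^r,\qquad F(u)=(1-u)\phi(qu)=\exp\Big(-\sum_{r\ge1}\frac{c_r}{r}u^r\Big).
\end{align}
For $\gamma\in\Z^n$, let
\[
\mathcal P(\gamma)=[x^\gamma]\prod_{1\le i<j\le n}\phi(qx_i/x_j).
\]
This vanishes unless all partial sums $\gamma_1+\dots+\gamma_i$ are non-negative and the last one is zero. It is a polynomial in $q$ whose degree is at most the sum of these partial sums.

Let $\delta=(n-1,\dots,1,0)$. For weakly decreasing $\kappa,\nu\in\Z^n$, define
\begin{align}\label{eq:K}
K^\phi_{\kappa\nu}(q)=\sum_{w\in\mathfrak S_n}\sgn(w)\,\mathcal P\big(w(\kappa+\delta)-\nu-\delta\big).
\end{align}
This is unchanged when a multiple of $(1^n)$ is added to both $\kappa$ and $\nu$. If $\kappa,\nu$ are partitions, the Jacobi-Trudi formula shows that $K^\phi_{\kappa\nu}(q)$ is the coefficient of $s_\kappa$ in $\prod_{i<j}\phi(qR_{ij})s_\nu$.

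We shall study the polynomials
\[
M^{(n)}_{\alpha\beta}(q)=K^\phi_{[\alpha,\beta]_n,\,0}(q),\qquad \alpha,\beta\vdash k,\quad n\ge\ell(\alpha)+\ell(\beta).
\]
The partial sums of $w(\kappa+\delta)-\delta$ are at most those of $\kappa$. Therefore
\begin{align}\label{eq:deg}
\deg M^{(n)}_{\alpha\beta}\le k(n-1).
\end{align}

\subsection{Raising and lowering operators}

Let $\La=\R(q)[p_1,p_2,\dots]$, with graded pieces $\La^j$, and let $\DLa=\La\otimes\La$. We write $f^+=f\otimes1$ and $f^-=1\otimes f$. Put $v(u)=\exp(\sum_rc_rp_ru^r/r)$.

\begin{definition}\label{def:V}
The double HL function $V_{\alpha,\beta}\in\DLa$ of the kernel $\phi$ is the coefficient of $u^\alpha w^\beta$ in
\[
\prod_iv^+(u_i)\prod_jv^-(w_j)\prod_{i<i'}F(u_{i'}/u_i)\prod_{j<j'}F(w_{j'}/w_j)\prod_{i,j}F(u_iw_j).
\]
We define $V_\alpha\in\La$ by $V_{\alpha,\emptyset}=V_\alpha\otimes1$.
\end{definition}

The third and fourth products encode raising operators on $\alpha$ and on $\beta$. The last one encodes the lowering operators, each of which decreases a part of $\alpha$ and a part of $\beta$. For $\phi(u)=1/(1-u)$, this is the definition in \cite[\S2]{CLR26} with $t=q$.

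The lowering operators can be assembled into one automorphism. For a sequence $y=(y_r)_{r\ge1}$ in $\R(q)$, write $y_\rho=y_{\rho_1}y_{\rho_2}\cdots$, and define a linear operator on $\DLa$ by
\begin{align}\label{eq:E}
E(y)=\exp\Big(\sum_r\frac{y_r}{r}\,p_r^\perp\otimes p_r^\perp\Big)=\sum_\rho\frac{y_\rho}{z_\rho}\,p_\rho^\perp\otimes p_\rho^\perp .
\end{align}
Then $E(y)E(y')=E(y+y')$. For parameters $A_r,B_r$ we have
\begin{align}\label{eq:eigen}
E(y)\,e^{\sum_r(A_rp_r^++B_rp_r^-)/r}=e^{\sum_ry_rA_rB_r/r}\;e^{\sum_r(A_rp_r^++B_rp_r^-)/r}.
\end{align}
Let $\LL=E(-c_1^{-1},-c_2^{-1},\dots)$. Taking $A_r=c_rp_r(u)$ and $B_r=c_rp_r(w)$ in \eqref{eq:eigen}, we see that $\LL$ produces the factor $\prod_{i,j}F(u_iw_j)$. Hence
\begin{align}\label{eq:LV}
V_{\alpha,\beta}=\LL(V_\alpha\otimes V_\beta).
\end{align}

For $\phi=1$ we have $V_\alpha=s_\alpha$, and $V_{\alpha,\beta}$ is the Schur-Laurent function
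\begin{align}\label{eq:SL}
s_{\alpha,\beta}=E(-1,-1,\dots)(s_\alpha\otimes s_\beta)=\sum_\zeta(-1)^{|\zeta|}s_{\alpha/\zeta}\otimes s_{\beta/\zeta'} .
\end{align}
We shall use the following theorem of Koike \cite{Ko89}: if $n\ge\ell(\alpha)+\ell(\beta)$, the substitution $p_r^\pm\mapsto\sum_{i=1}^nx_i^{\pm r}$ sends \eqref{eq:SL} to the irreducible character of $GL_n$ with highest weight $[\alpha,\beta]_n$.

\subsection{The transfer formula}

For $n\ge0$, define a linear functional on $\DLa$ by
\[
\tau_n(f)=[x^0]\Big(f\big|_{p_r^\pm=x_1^{\mp r}+\dots+x_n^{\mp r}}\prod_{1\le i<j\le n}F(x_i/x_j)\Big).
\]
By Weyl's formula, the character $\chi_\kappa$ of highest weight $\kappa$ satisfies
\[
\chi_\kappa(x^{-1})\prod_{i<j}(1-x_i/x_j)=\sum_w\sgn(w)x^{\delta-w(\kappa+\delta)}.
\]
Koike's theorem and \eqref{eq:K} therefore give
\begin{align}\label{eq:Mtau}
M^{(n)}_{\alpha\beta}=\tau_n(s_{\alpha,\beta}).
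\end{align}

Define the \emph{transfer operator} $T$ on $\La$ by
\begin{align}\label{eq:T}
Tf=[z^0]\;\Big(\sum_{m\ge0}h_mz^m\Big)f(p_1-c_1z^{-1},\,p_2-c_2z^{-2},\dots).
\end{align}
It preserves each $\La^j$, and its matrix entries are polynomials in $q$. Let $\theta$ be the algebra automorphism of $\La$ given by $\theta(p_r)=-p_r/c_r$.

\begin{theorem}[Transfer formula]\label{thm:transfer}
For $f,g\in\La$ and $n\ge0$, we have
\[
\tau_n\big(\LL(f\otimes g)\big)=\langle f,T^n\theta g\rangle .
\]
In particular, $\tau_n(V_{\alpha,\beta})=\langle V_\alpha,T^n\theta V_\beta\rangle$.
\end{theorem}

\begin{proof}
Let $X,Y$ be auxiliary alphabets, and set
\[
\Omega=\exp\sum_r\frac{p_r(X)p_r^++p_r(Y)p_r^-}{r},\qquad Z_n=\tau_n(\Omega),\qquad W_n=\tau_n(\LL\Omega).
\]
By \eqref{eq:eigen} and $Z_0=1$, we have
\[
W_n=W_0Z_n,\qquad W_0=\exp\Big(-\sum_r\frac{p_r(X)p_r(Y)}{rc_r}\Big).
\]
Every term of $Z_n$ has the same degree in $X$ as in $Y$. So the coefficient extractions below are finite sums in each $Y$-degree.

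In the definition of $Z_n$, put $x_1=z^{-1}$. The factors involving $x_1$ are
\[
\exp\sum_r\frac{p_r(X)z^r+p_r(Y)z^{-r}}{r}\quad\text{and}\quad
\prod_{j>1}F(x_1/x_j)=\exp\Big(-\sum_r\frac{c_rz^{-r}}{r}\sum_{j>1}x_j^{-r}\Big).
\]
Taking the constant term in $x_2,\dots,x_n$ first, we obtain
\begin{align}\label{eq:Zrec}
Z_n=[z^0]\;\exp\Big(\sum_r\frac{p_r(X)z^r+p_r(Y)z^{-r}}{r}\Big)\,Z_{n-1}\big|_{p_r(X)\mapsto p_r(X)-c_rz^{-r}} .
\end{align}
Now write $Z_{n-1}=W_0^{-1}W_{n-1}$. The substitution in \eqref{eq:Zrec} multiplies $W_0^{-1}$ by $\exp(-\sum_rp_r(Y)z^{-r}/r)$, which cancels the $Y$-dependent part of the exponential. Hence $W_n=TW_{n-1}$, where $T$ acts on the alphabet $X$. Thus $W_n=T^nW_0$.

Pair this identity with $f(X)g(Y)$. Under this pairing $\Omega$ becomes $f\otimes g$, and the pairing of $W_0$ with $g(Y)$ is $(\theta g)(X)$. This proves the first formula, and the second follows from \eqref{eq:LV}.
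\end{proof}

\begin{corollary}\label{cor:M}
Put $y_r=b_rq^r/(1-b_rq^r)$. For $\alpha,\beta\vdash k$ and $n\ge0$, we have
\begin{align}\label{eq:M}
\tau_n(s_{\alpha,\beta})=\sum_{|\rho|\le k}\frac{y_\rho}{z_\rho}\,\big\langle p_\rho^\perp s_\alpha,\;T^n\theta\,p_\rho^\perp s_\beta\big\rangle .
\end{align}
\end{corollary}

\begin{proof}
Since $y_r-c_r^{-1}=-1$, we have $s_{\alpha,\beta}=\LL\,E(y)(s_\alpha\otimes s_\beta)$. Apply \eqref{eq:E} and Theorem \ref{thm:transfer}.
\end{proof}

For example, $Tp_1=b_1q\,p_1$, and so $M^{(n)}_{(1)(1)}=\sum_{d=1}^{n-1}(b_1q)^d$.

\subsection{The stable range}

The Bernstein operators are defined by
\[
\bS_mf=[z^m]\Big(\sum_ih_iz^i\Big)f(p_1-z^{-1},p_2-z^{-2},\dots).
\]
They satisfy $\bS_ms_\zeta=s_{(m,\zeta)}$, where the right-hand side is the Jacobi-Trudi determinant; see \cite[I.5, Ex.~29]{Mac95}.

\begin{lemma}\label{lem:Bern}
Let $m\ge0$, and let $\zeta$ be a partition with $m+|\zeta|>0$. Then $\bS_ms_\zeta$ is either $0$ or $\pm s_\kappa$ with $\ell(\kappa)=\ell(\zeta)+1$, and $\zeta$ is determined by $m$ and $\kappa$. In particular, $\bS_0$ has norm at most $1$ for the Hall scalar product, and it is nilpotent in each positive degree.
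\end{lemma}

\begin{proof}
Let $\ell=\ell(\zeta)$. All entries of $(m,\zeta)+(\ell,\dots,1,0)$ are positive. If two of them coincide, the determinant vanishes. Otherwise their decreasing rearrangement is $\kappa+(\ell,\dots,1,0)$, so $\kappa_{\ell+1}>0$. Deleting the entry $m+\ell$ recovers $\zeta$. The last assertion follows since the Schur functions are orthonormal and $\bS_0$ preserves degree.
\end{proof}

\begin{proposition}\label{prop:stable}
For $\alpha,\beta\vdash k$ and $n\ge\max(k,\ell(\alpha)+\ell(\beta))$, we have
\[
M^{(n)}_{\alpha\beta}\equiv\sum_{\rho\vdash k}\frac{\chi^\alpha_\rho\chi^\beta_\rho}{z_\rho}\,y_\rho\pmod{q^{\,n-k+1}},
\]
where $\chi^\alpha_\rho=\langle s_\alpha,p_\rho\rangle$.
\end{proposition}

\begin{proof}
The right-hand side consists of the terms of \eqref{eq:M} with $|\rho|=k$. All $y_r$ and $c_r^{-1}$ are power series in $q$. So it suffices to show that $T^n$ is divisible by $q^{n-j+1}$ on $\La^j$ for $1\le j\le k$.

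Write $f(p_1+b_1u,p_2+b_2u^2,\dots)=\sum_mu^mg_m^\perp f$, where $g_m$ is a symmetric function of degree $m$ with real coefficients. Then $T=\sum_{m\ge0}q^m\bS_mg_m^\perp$. The operator $g_m^\perp$ removes $m$ boxes from a partition, so it lowers the length by at most $m$. By Lemma \ref{lem:Bern}, if $q^ds_\kappa$ occurs in $T^ns_\gamma$ with $\gamma\vdash j$, then $\ell(\kappa)\ge\ell(\gamma)+n-d$. Since $\ell(\gamma)\ge1$ and $\ell(\kappa)\le j$, this forces $d\ge n-j+1$.
\end{proof}

For $\phi(u)=1/(1-u)$, the series on the right is Stanley's stable limit \cite{St84}.

\section{$Q$-Kostka polynomials}\label{sec:Q}

In this section, we identify certain $Q$-Kostka polynomials with the polynomials $M^{(n)}_{\alpha\beta}$ and compute the case $\alpha=\beta=(2)$.

\subsection{Straightening}

For $\gamma\in\Z^n$, the function $Q_\gamma$ in a raising operator expression such as \eqref{eq:G} equals $\bQ_{\gamma_1}\cdots\bQ_{\gamma_n}1$. Here the operators $\bQ_a$, $a\in\Z$, have degree $a$ and satisfy
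\begin{align}\label{eq:Cliff}
\bQ_a\bQ_b+\bQ_b\bQ_a=2(-1)^a\delta_{a+b,0},\qquad \bQ_01=1,\qquad\bQ_a1=0\ \ (a<0);
\end{align}
see \cite[\S2.3]{TZ03} or \cite[III.8]{Mac95}.

\begin{lemma}\label{lem:QK}
Let $\phi$ be a kernel, let $\mu$ be a strict partition of length $n$, and let $\la_1>\dots>\la_n\ge0$. The coefficient of $Q_\la$ in $\prod_{i<j}\phi(qR_{ij})Q_\mu$ is
\[
\sum_{w\in\mathfrak S_n}\sgn(w)\,\mathcal P(w\la-\mu)=K^\phi_{\la-\delta,\,\mu-\delta}(q).
\]
\end{lemma}

\begin{proof}
The function in question is $\sum_{\gamma\in\Z^n}\mathcal P(\gamma-\mu)Q_\gamma$. By \eqref{eq:Cliff}, a product of at most $n-2$ operators $\bQ_a$ sends $1$ into the span $J$ of the $Q_\nu$ with $\nu$ strict and $\ell(\nu)\le n-2$. Hence $Q_\gamma$ is alternating in $\gamma$ modulo $J$. For strictly decreasing $\gamma$, we have $Q_\gamma=0$ if $\gamma_n<0$, while the $Q_\gamma$ with $\gamma_n\ge0$ are distinct basis elements outside $J$. Thus the coefficient of $Q_\la$ in $Q_\gamma$ is $\sgn(w)$ if $\gamma=w\la$, and $0$ if $\gamma$ is not a permutation of $\la$.
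\end{proof}

For the rest of this section we take
\begin{align}\label{eq:TZ}
\phi(u)=\frac{1+u}{1-u},\qquad b_r=\begin{cases}2&\text{if $r$ is odd},\\0&\text{if $r$ is even}.\end{cases}
\end{align}
If $\mu=(m+n-1,\dots,m)$ with $m\ge\beta_1$ and $\la=\mu+[\alpha,\beta]_n$, then $\mu-\delta=(m^n)$. Lemma \ref{lem:QK} gives
\begin{align}\label{eq:LM}
L_{\la\mu}(q)=M^{(n)}_{\alpha\beta}(q).
\end{align}

\begin{corollary}\label{cor:low}
For $\alpha,\beta\vdash k$, the coefficient of $q^d$ in \eqref{eq:LM} is non-negative when $d\le n-k$.
\end{corollary}

\begin{proof}
The series in Proposition \ref{prop:stable} is the image of the Kronecker product $s_\alpha*s_\beta$ under $p_r\mapsto y_r$. Let $Z$ be the alphabet with $2^{i-1}$ letters equal to $q^i$ for each $i\ge1$. Then $y_r=p_r(Z)+(-1)^{r-1}p_r(Z)$. So the image of $s_\gamma$ is $\sum_\zeta s_\zeta(Z)s_{\gamma'/\zeta'}(Z)\in\N[[q]]$. Since $s_\alpha*s_\beta$ is Schur positive, the claim follows.
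\end{proof}

\subsection{A generating function}

Put $M_n=\tau_n(s_{(2),(2)})$ for $n\ge0$. By \eqref{eq:Mtau} and \eqref{eq:LM}, we have $M_n=L_{\la^{(n)}\mu^{(n)}}(q)$ for $n\ge2$, in the notation of Theorem \ref{ThmA}.

\begin{theorem}\label{thm:gf}
We have
\begin{align}\label{eq:gf}
\sum_{n\ge0}M_nz^n=\frac{2q^2z^2}{(1-z)(1-2qz)\big(1-2q(1+q)z+2q^2z^2\big)}.
\end{align}
Moreover, with $\Delta=1-x+x^2/2$, we have for $j\ge0$
\begin{align}\label{eq:coef}
[q^{n+j}]M_n=2^{n-1}\,[x^{n-j-2}]\frac1{(1-x)^2\Delta^j}.
\end{align}
\end{theorem}

\begin{proof}
Here $c_1=1-2q$ and $c_2=1$. By \eqref{eq:T},
\[
Tp_1^2=(1-2c_1)p_1^2+c_1^2\,\frac{p_1^2+p_2}{2},\qquad Tp_2=\frac{p_2-p_1^2}{2}.
\]
So $T$ has trace $2q(1+q)$ and determinant $2q^2$ on $\La^2$. Formula \eqref{eq:M} reads
\[
M_n=\frac{2q^2-(2q)^{n+1}}{c_1^2}+\Big\langle s_{(2)},\,T^n\Big(\frac{p_1^2}{2c_1^2}-\frac{p_2}2\Big)\Big\rangle .
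\]
By the Cayley-Hamilton theorem, $\sum_nM_nz^n$ is a polynomial of degree at most $3$ in $z$ divided by the denominator in \eqref{eq:gf}. The last display gives $M_0=M_1=0$. For $n=2,3$, only $w=1$ contributes to \eqref{eq:K}, and we get
\[
M_2=2q^2,\qquad M_3=2q^2+8q^3+4q^4=2q^2(1+4q+2q^2).
\]
The denominator is $1-(1+4q+2q^2)z+O(z^2)$. Hence the numerator is $2q^2z^2$.

Now put $x=2qz$. The last factor of the denominator becomes $\Delta-qx$, so
\[
\sum_nM_nz^n=\frac1{1-z}\sum_{i\ge0}q^i\,\frac{x^{i+2}}{2(1-x)\Delta^{i+1}} .
\]
Let $d=n+j$. A monomial $q^ix^m=2^mq^{i+m}z^m$ of the inner sum contributes to $q^dz^n$ exactly when $m=d-i$ and $i\ge j$. Therefore
\[
[q^d]M_n=2^{d-1}[x^{d-2}]\frac1{(1-x)\Delta}\sum_{i\ge j}\Big(\frac{x^2}{2\Delta}\Big)^i .
\]
Summing the geometric series and using $\Delta-x^2/2=1-x$ gives \eqref{eq:coef}.
\end{proof}

\subsection{An explicit counterexample}

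\begin{corollary}\label{cor:example}
Let $\la=(36,33,32,\dots,3)$ and $\mu=(34,33,\dots,2)$. Then
\[
[q^{47}]L_{\la\mu}(q)=-2^{28}\cdot460665 .
\]
In particular, Conjecture \ref{conj:TZ} is false.
\end{corollary}

\begin{proof}
Take $n=33$ and $j=14$ in \eqref{eq:coef}, and write $g(x)=2^7\Delta^{-14}=\sum_mg_mx^m$. The required coefficient is $2^{25}\sum_{m=0}^{17}(18-m)g_m$. The equation $\Delta g'=14(1-x)g$ gives the recurrence
\[
2(m+1)g_{m+1}=2(m+14)g_m-(m+27)g_{m-1},\qquad g_{-1}=0,\quad g_0=128 .
\]
Its solution is listed in Table \ref{tab:g}. We find $\sum_{m=0}^{17}(18-m)g_m=-3685320=-2^3\cdot460665$.
\end{proof}

\begin{table}[ht]
\begin{tabular}{|r|r||r|r||r|r|}
\hline
$m$&$g_m$&$m$&$g_m$&$m$&$g_m$\\\hline
0&$128$&6&$1179136$&12&$-5227432$\\
1&$1792$&7&$2093312$&13&$-9044000$\\
2&$12544$&8&$2989280$&14&$-9974240$\\
3&$58240$&9&$3236800$&15&$-6258448$\\
4&$200480$&10&$2063936$&16&$1747753$\\
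5&$541184$&11&$-940576$&17&$10999366$\\\hline
\end{tabular}
\vspace{3mm}
\caption{Coefficients of $2^7(1-x+x^2/2)^{-14}$}
\label{tab:g}
\end{table}

\begin{remark}
A weaker positivity does hold: $L_{\la\mu}(q)\in\N[q-1]$ for all $\la,\mu$. Indeed, $G_\mu$ is obtained from the product $Q_{(\mu_1)}Q_{(\mu_2)}\cdots$ by applying raising operators with the series
\[
\frac{(1+qu)(1-u)}{(1-qu)(1+u)}=1+\frac{2(q-1)u}{1-(q-1)u-qu^2};
\]
see \cite[\S3.1]{TZ03}. Its coefficients lie in $\N[q-1]$, and products of one-row $Q$-functions are $Q$-positive by the Pieri rule.
\end{remark}

\section{Sign changes and their consequences}\label{sec:sign}

In this section, $\phi$ is again an arbitrary kernel. We prove the following theorem and then deduce the remaining main results from it.

\begin{theorem}\label{thm:sign}
Let $k\ge2$ and $\alpha,\beta\vdash k$. Assume that $b_1>0$ and that one of the following holds:
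\begin{enumerate}
\item[(a)] $0\le b_r<b_1^r$ for $2\le r\le k$;
\item[(b)] $k=2$ and $-b_1^2\le b_2<b_1^2$.
\end{enumerate}
Then there is $\eta>0$ such that $M^{(n)}_{\alpha\beta}(q)$ has at least $\eta n$ negative coefficients for all large $n$.
\end{theorem}

Replacing $\phi(u)$ by $\phi(u/b_1)$ rescales $q$ by a positive number, and so preserves the signs of all coefficients. In \S\S\ref{subsec:spec}--\ref{subsec:proof} we therefore assume that $b_1=1$, together with (a) or (b). We regard $q$ as a complex variable and $T$ as an operator on symmetric functions with complex coefficients.

\subsection{The spectrum of the transfer operator}\label{subsec:spec}

\begin{lemma}\label{lem:spec}
Let $q=1$ and $0\le j\le k$. Then $1$ is an algebraically simple eigenvalue of $T$ on $\La^j$, with eigenvector $p_1^j$. All other eigenvalues have modulus less than $1$.
\end{lemma}

\begin{proof}
Since $c_1=0$, the operator $T$ commutes with multiplication by $p_1$. So it fixes $p_1^j$, and it induces an operator $\overline T$ on $\overline\La=\La/(p_1)=\C[p_2,p_3,\dots]$. Filtering by powers of $p_1$, we see that the characteristic polynomial of $T$ on $\La^j$ is the product of those of $\overline T$ on $\overline\La{}^i$ for $0\le i\le j$. We have $\overline\La{}^0=\C$ and $\overline\La{}^1=0$. It remains to show that the eigenvalues on $\overline\La{}^i$ have modulus less than $1$ for $2\le i\le k$.

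In case (b), this follows from $\overline Tp_2=\frac12(1+b_2)p_2$.

In case (a), we realize $\overline T$ as a compression of the Bernstein operator. Only indices $r\le k$ will matter. Put $\sigma_r=\sqrt{1-b_r}$ and $\sigma_r'=\sqrt{b_r}$. Then $\sigma_1=0$, and $\sigma_r>0$ for $2\le r\le k$. The substitution $p_r\mapsto\sigma_rp_r$ conjugates $\overline T$ into the operator
\[
T_1f=[z^0]\exp\Big(\sum_r\frac{\sigma_rp_rz^r}{r}\Big)f(p_r-\sigma_rz^{-r})
\]
on $\C[p_2,p_3,\dots]$.

Equip $\La\otimes\La=\C[p_r,p_r':r\ge1]$ with the Hermitian product for which the $s_\kappa\otimes s_\nu$ are orthonormal. Let $U$ be the algebra automorphism given by
\[
p_r\mapsto P_r=\sigma_rp_r+\sigma_r'p_r',\qquad p_r'\mapsto P_r'=-\sigma_r'p_r+\sigma_rp_r' .
\]
It is unitary, because it is induced by a rotation of each plane $\R p_r\oplus\R p_r'$. The operator $T_2=U(\bS_0\otimes1)U^{-1}$ is given by
\[
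T_2f=[z^0]\exp\Big(\sum_r\frac{P_rz^r}{r}\Big)f(p_r-\sigma_rz^{-r},\,p_r'-\sigma_r'z^{-r}).
\]
Hence $T_1f=\pi T_2f$ for $f\in\C[p_2,p_3,\dots]$, where $\pi$ is the orthogonal projection which sets all $p_r'$ to zero. By Lemma \ref{lem:Bern}, $\|T_2\|\le1$.

Suppose that $T_1f=\xi f$ with $|\xi|\ge1$ and $0\ne f\in\overline\La{}^i$. Then
\[
\|f\|\le\|\pi T_2f\|\le\|T_2f\|\le\|f\| ,
\]
so $T_2f=\pi T_2f=\xi f$. Thus $f$ lies in the image of every power of $T_2$. Since $\bS_0$ is nilpotent in each positive degree, $f$ is a polynomial in the $P_r'$. It is therefore killed by $\sigma_r\partial/\partial p_r+\sigma_r'\partial/\partial p_r'$ for all $r$. But $f$ involves only $p_2,\dots,p_k$, and $\sigma_2,\dots,\sigma_k$ are nonzero. So $f$ is constant, which contradicts $i\ge2$.
\end{proof}

We now apply the perturbation theory of a simple eigenvalue \cite[II.1]{Ka66}. There are a closed disc $D$ centered at $q=1$ and a number $\varrho<1$ such that, for $0\le j\le k$,
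\begin{align}\label{eq:pert}
T^n|_{\La^j}=\xi_j(q)^n\,\Pi_j(q)+O(\varrho^n)\qquad\text{uniformly for }q\in D .
\end{align}
Here the eigenvalue $\xi_j$ and its spectral projection $\Pi_j$ are holomorphic on $D$, with $\xi_j(1)=1$ and $\Pi_j(1)p_1^j=p_1^j$. We shrink $D$ so that $c_2,\dots,c_k$ have no zeros on it.

\begin{lemma}\label{lem:xi}
For $0\le j\le k$, we have $\xi_j(q)=1+j(q-1)+O((q-1)^3)$. Consequently, for real $t\to0$,
\begin{align}\label{eq:mod}
|\xi_j(e^{it})|^2=1+j(j-1)t^2+O(t^3).
\end{align}
\end{lemma}

\begin{proof}
We have $\xi_0=1$ and $\xi_1=q$. Let $j\ge2$, and recall that $c_1=1-q$. By \eqref{eq:T},
\begin{align*}
Tp_1^j&=(1-jc_1)p_1^j+\binom j2c_1^2\,p_1^{j-2}h_2+O(c_1^3),\\
T(p_1^{j-2}p_2)&=p_1^{j-2}(p_2-c_2h_2)+O(c_1).
\end{align*}
Hence the element $f=p_1^j+\binom j2c_1^2c_2^{-1}p_1^{j-2}p_2$ satisfies $Tf=(1-jc_1)f+O(c_1^3)$. Applying $\Pi_j$ gives $(\xi_j-1+jc_1)\Pi_jf=O(c_1^3)$. Since $\Pi_jf\to p_1^j\neq0$ as $q\to1$, the first claim follows. The second follows from $|1-j+je^{it}|^2=1+2j(j-1)(1-\cos t)$.
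\end{proof}

\subsection{The proof of Theorem \ref{thm:sign}}\label{subsec:proof}

We need a version of the bound $|f(q)|\le f(|q|)$ for polynomials with few sign changes.

\begin{lemma}\label{lem:signs}
Let $f=\sum_{d=0}^Nf_dq^d$ be a real polynomial whose nonzero coefficients change sign exactly $m$ times. Then for every $\varepsilon>0$,
\[
\sum_d|f_d|\le\frac{\big(4N(1+\varepsilon^{-1})\big)^m}{m!}\,\max_{|s|=\varepsilon}|f(e^s)| .
\]
\end{lemma}

\begin{proof}
Choose distinct $d_1,\dots,d_m\in(\frac12+\Z)\cap(0,N)$, one at each sign change, and put $P(x)=\prod_i(x-d_i)$. Then the nonzero numbers $P(d)f_d$ all have the same sign. For $d\in\Z$, the $i$th smallest of the distances $|d-d_1|,\dots,|d-d_m|$ is at least $\lceil i/2\rceil-\frac12\ge i/4$. So $|P(d)|\ge m!/4^m$, and
\[
\frac{m!}{4^m}\sum_d|f_d|\le\Big|\sum_dP(d)f_d\Big|=\Big|P(\partial_s)f(e^s)\big|_{s=0}\Big| .
\]
The coefficient of $x^i$ in $P$ has modulus at most $\binom miN^{m-i}$. By Cauchy's estimate, the $i$th derivative of $f(e^s)$ at $0$ has modulus at most $i!\,\varepsilon^{-i}\max_{|s|=\varepsilon}|f(e^s)|$. Since $i!\le N^i$, summing over $i$ gives the result.
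\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:sign}]
Write $M^{(n)}=M^{(n)}_{\alpha\beta}$. By \eqref{eq:Mtau}, \eqref{eq:M} and \eqref{eq:pert},
\begin{align}\label{eq:asym}
M^{(n)}(q)=\sum_{j=0}^kA_j(q)\,\xi_j(q)^n+O(\varrho^n)
\end{align}
uniformly on compact subsets of $D\setminus\{1\}$. The functions $A_j$ are holomorphic there and independent of $n$, and $A_k=\langle s_\alpha,\Pi_k\theta s_\beta\rangle$.

Let $f^\beta=\langle s_\beta,p_1^k\rangle>0$. As $q\to1$, we have $c_1^k\,\theta s_\beta\to(-1)^kf^\beta p_1^k/k!$. Hence
\[
c_1^kA_k\longrightarrow(-1)^kf^\alpha f^\beta/k!\neq0 .
\]
By this and \eqref{eq:mod}, we can fix $q_0=e^{it}\in D\setminus\{1\}$, with $t$ real and small, such that $A_k(q_0)\ne0$ and $|\xi_k(q_0)|>|\xi_j(q_0)|$ for $0\le j<k$. This is where we use $k\ge2$. In particular $|\xi_k(q_0)|>1$. Choose $\gamma>0$ with $e^{2\gamma}<|\xi_k(q_0)|$. Then \eqref{eq:asym} gives, for large $n$,
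\begin{align}\label{eq:lower}
\sum_d\big|[q^d]M^{(n)}\big|\ge|M^{(n)}(q_0)|\ge e^{2\gamma n}.
\end{align}

Next choose $\varepsilon>0$ so small that, for $|s|=\varepsilon$, we have $e^s\in D\setminus\{1\}$ and $|\xi_j(e^s)|\le e^{\gamma/2}$ for all $j$. Then \eqref{eq:asym} gives, for large $n$,
\begin{align}\label{eq:upper}
\max_{|s|=\varepsilon}|M^{(n)}(e^s)|\le e^{\gamma n}.
\end{align}

Let $m$ be the number of sign changes of $M^{(n)}$, and put $C=4k(1+\varepsilon^{-1})$. By \eqref{eq:deg}, Lemma \ref{lem:signs} applies with $N=kn$. Together with \eqref{eq:lower} and \eqref{eq:upper}, it yields $e^{\gamma n}\le(Cn)^m/m!$. Thus $m\ge1$, and $m!\ge(m/e)^m$ gives
\[
\gamma\le\frac mn\log\frac{eCn}{m}.
\]
The right-hand side tends to $0$ as $m/n\to0$. So $m/n$ is bounded below by a positive constant. Since at least $m/2$ coefficients are negative, the theorem follows.
\end{proof}

The kernel \eqref{eq:TZ} satisfies condition (a) for every $k$. By \eqref{eq:LM} we obtain the following.

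\begin{corollary}\label{cor:Qneg}
Let $\alpha,\beta\vdash k$ with $k\ge2$. There is $\eta>0$ such that the $Q$-Kostka polynomial \eqref{eq:LM} has at least $\eta n$ negative coefficients for all large $n$.
\end{corollary}

\subsection{Almost all strict partitions}

\begin{theorem}\label{thm:almost}
There is $n_0$ such that $G_\mu$ is not $Q$-positive whenever the parts of $\mu$ include $n_0$ consecutive integers. The proportion of strict partitions $\mu$ of $N$ for which $G_\mu$ is $Q$-positive is $O(e^{-c\sqrt N})$ for some $c>0$.
\end{theorem}

\begin{proof}
We use the kernel \eqref{eq:TZ}. By Theorem \ref{thm:sign}, there is $n_0\ge4$ such that $M^{(n)}_{(1,1)(1,1)}$ has a negative coefficient for all $n\ge n_0$.

Let $\mu_a,\dots,\mu_b$ be a maximal run of consecutive parts of $\mu$, of length $n\ge n_0$. Define $\la\in\Z^{\ell(\mu)}$ by adding $1$ to $\mu_a$ and $\mu_{a+1}$, and subtracting $1$ from $\mu_{b-1}$ and $\mu_b$. Since the run is maximal, $\la$ is strictly decreasing, and its entries are non-negative. By Lemma \ref{lem:QK},
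\[
L_{\la\mu}(q)=\sum_w\sgn(w)\,\mathcal P(w\la-\mu).
\]
For $i<a$ and for $i\ge b$, the $i$th partial sums of $\la$ and $\mu$ agree. For such $i$, the $i$th partial sum of $w\la-\mu$ is zero if $w$ preserves $\{1,\dots,i\}$, and negative otherwise. So only permutations of $\{a,\dots,b\}$ contribute. In their terms, the vanishing of these partial sums shows that only the factors $\phi(qx_i/x_j)$ with $a\le i<j\le b$ contribute nontrivially. Hence $L_{\la\mu}(q)=M^{(n)}_{(1,1)(1,1)}$, which proves the first assertion.

Divide the positive integers into consecutive intervals $I_1,I_2,\dots$ of length $n_0$. If $G_\mu$ is $Q$-positive, then no $I_m$ consists entirely of parts of $\mu$. Put $\sigma=\pi/\sqrt{12N}$ and $x=e^{-\sigma}$. The number of such strict partitions of $N$ is at most
\[
x^{-N}\prod_{j\ge1}(1+x^j)\cdot\prod_{m\ge1}\Big(1-\prod_{j\in I_m}\frac{x^j}{1+x^j}\Big).
\]
We have $\sum_j\log(1+x^j)\le\int_0^\infty\log(1+e^{-\sigma t})\,dt=\pi^2/(12\sigma)$. So $x^{-N}\prod_j(1+x^j)\le e^{\pi\sqrt{N/3}}$. For $m\le1/(n_0\sigma)$, the $m$th factor of the last product is at most $1-4^{-n_0}$. So that product is $O(e^{-2c\sqrt N})$ for some $c>0$. Finally, by Hardy and Ramanujan \cite{HR18}, the number of all strict partitions of $N$ is $e^{(1+o(1))\pi\sqrt{N/3}}$. The second assertion follows.
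\end{proof}

\subsection{A characterization of the Kostka-Foulkes kernel}

\begin{theorem}\label{thm:rigid}
For a kernel $\phi$, the following are equivalent:
\begin{enumerate}
\item $\prod_{i<j}\phi(qR_{ij})s_\nu$ is Schur positive for all partitions $\nu$;
\item $M^{(n)}_{\alpha\beta}\in\R_{\ge0}[q]$ for all $\alpha$, $\beta$ and $n$;
\item $\phi(u)=1/(1-au)$ for some $a\ge0$.
\end{enumerate}
These conditions hold if $\prod_{i<j}\phi(qR_{ij})Q_\mu$ is $Q$-positive for all strict partitions $\mu$.
\end{theorem}

\begin{proof}
Under (3) we have $K^\phi_{\kappa\nu}(q)=K_{\kappa\nu}(aq)$, so (1) follows from \cite{LS78}. Taking $\nu$ rectangular shows that (1) implies (2). By Lemma \ref{lem:QK}, the hypothesis of the last assertion also implies (2).

Assume (2). Let $\psi:\R[p_1,p_2,\dots]\to\R$ be the homomorphism with $\psi(p_r)=b_r$, so that $\psi(h_r)=a_r$. For $\alpha\vdash k$ and $n\ge2k$, Proposition \ref{prop:stable} gives
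\[
[q^k]M^{(n)}_{\alpha,(k)}=\sum_{\rho\vdash k}\frac{\chi^\alpha_\rho}{z_\rho}\,b_\rho=\psi(s_\alpha).
\]
Thus $\psi$ is non-negative on all Schur functions. Applying this to $h_1$, $h_2$ and $e_2$ gives $b_1\ge0$ and $|b_2|\le b_1^2$.

If $b_2<b_1^2$, then $b_1>0$, and case (b) of Theorem \ref{thm:sign} contradicts (2). Hence $b_2=b_1^2$, that is, $\psi(e_2)=0$. For $r\ge1$, the function $e_2h_{r-1}-s_{(r,1)}$ is Schur positive by the Pieri rule. So $\psi(s_{(r,1)})=0$, which says that $a_{r+1}=a_1a_r$. This proves (3) with $a=a_1$.
\end{proof}

\end{document}
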